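\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\rmd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}

\begin{document}
\title{A Short Proof of Global Well-posedness for the Three Dimensional Simplified Inertial Ericksen-Leslie System Near Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cai and Wang that the undamped simplified inertial Ericksen-Leslie system on $\R^3$ has global classical solutions near a constant state. The proof combines the energy method with one Morawetz multiplier and uses no decay rate in time. It also bounds the highest-order energy uniformly and lowers the regularity index from $9$ to $4$.
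\end{abstract}

\section{Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $v\in\R^3$, a pressure $p$ and an orientation field $d\in\mathbb{S}^2$. If one keeps the inertia of the molecules and drops the Leslie stress and the damping, the equations on $\R^3\times\R^+$ are
\begin{equation}\label{EL}
\begin{cases}
\partial_t v+v\cdot\nabla v+\nabla p=\Delta v-\nabla\cdot(\nabla d\otimes\nabla d),\\
D_t^2d-\Delta d=(|\nabla d|^2-|D_td|^2)d,\\
\nabla\cdot v=0.
\end{cases}
\end{equation}
Here $D_t=\partial_t+v\cdot\nabla$ and $(\nabla d\otimes\nabla d)_{ij}=\partial_id\cdot\partial_jd$. As in \cite{CW}, the physical constants are set equal to one. The initial data are always assumed to respect the constraints:
\begin{equation}\label{data}
(v,d,\partial_td)|_{t=0}=(v_0,d_0,d_1),\qquad \nabla\cdot v_0=0,\quad |d_0|=1,\quad d_0\cdot d_1=0.
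\end{equation}

The non-inertial model, in which $D_td$ takes the place of $D_t^2d$, is parabolic and has a large literature. See Lin-Liu \cite{LL} for its Ginzburg-Landau approximation, Lin-Lin-Wang \cite{LLW} for global weak solutions in two dimensions, and Wang-Zhang-Zhang \cite{WZZ} for smooth solutions with the Leslie stress.

For the inertial model, Jiang-Luo \cite{JL} proved local well-posedness, and global well-posedness for small data when damping is present. Cai-Wang \cite{CW} obtained global small solutions of the undamped system \eqref{EL} by the vector field method. Huang-Jiang-Luo-Zhao later used space-time resonances to include part of the Leslie stress \cite{HJLZ1} and to treat a compressible model \cite{HJLZ2}. In two dimensions, Huang-Jiang-Zhao \cite{HJZ} proved almost global existence. All of these results without damping rest on decay rates in time.

The purpose of this paper is to show that the theorem of \cite{CW} needs no such rates. We prove it in the following form. The norm and the generalized energies are those of \cite{CW}, and are recalled in Section \ref{sec-not}.

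\begin{thm}\label{thm}
Let $\kappa\ge4$ be an integer and $e\in\mathbb{S}^2$. There are $\epsilon_0,C_0>0$, depending only on $\kappa$, such that if
\[
\|(v_0,d_0-e,d_1)\|^2_{H^\kappa_\Lambda}\le\epsilon\le\epsilon_0,
\]
then \eqref{EL}--\eqref{data} has a unique global classical solution with $(v,D_td,\nabla d)\in L^\infty_tH^\kappa$ and $\nabla v\in L^2_tH^\kappa$. It satisfies
\begin{equation}\label{main}
E^v_\kappa(t)+E^d_{\kappa+1}(t)\le C_0\epsilon
\end{equation}
for all $t\ge1$, and for all $t\ge0$ if $E^v_\kappa(0)\le\epsilon$. The terms of these energies formed with spatial translations, rotations and scaling obey \eqref{main} for all $t\geq0$ in either case.
\end{thm}

\begin{remark}
The conclusion in \cite{CW} is that $E^d_{\kappa+1}\le C_0\epsilon\langle t\rangle^\delta$ and $E^v_\kappa+E^d_{\kappa-1}\le C_0\epsilon$ when $\kappa\ge9$. Both bounds follow from \eqref{main}. It is remarked in \cite{CW}, without proof, that adding a ghost weight to the argument there would remove the factor $\langle t\rangle^\delta$.
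\end{remark}

\begin{remark}
The condition $E^v_\kappa(0)\lesssim\epsilon$ is not written in the statement in \cite{CW}, but it is used in the continuity argument there. It is necessary for a bound that holds down to $t=0$, and the norm of $H^\kappa_\Lambda$ does not imply it. Indeed, take $d\equiv e$ and a small, compactly supported $v_0\in H^\kappa\setminus H^{\kappa+1}$. Then $\partial_tv(0)\notin H^{\kappa-1}$, so $E^v_\kappa(0)=\infty$. This is why Theorem \ref{thm} covers data both with and without the condition.
\end{remark}

The proof rests on three observations. First, if $D_td$ is taken as an unknown, as in the local theory of \cite{JL}, then $\partial_tv$ never enters the equation for $d$ and no derivative is lost. Second, the wave map nonlinearity is cubic in the directions orthogonal to $e$, and the constraint $|d|=1$ controls the remaining direction. This is familiar for wave maps, and appears in angular coordinates in \cite{HJLZ1}.

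The third observation concerns the quadratic transport terms, which are the real difficulty. Let $\cE$ be the energy, and let $\cD$ be the sum of the viscous dissipation and the energy of $d$ weighted by $(1+|x|)^{-4/3}$. A Morawetz multiplier makes $\cD$ integrable in time. A radial Sobolev inequality bounds $|v|$ by $(1+|x|)^{-1}(\cE\cD)^{1/4}$, and H\"older's inequality bounds the energy of $d$ weighted by $(1+|x|)^{-1}$ by $\cE^{1/4}\cD^{3/4}$. The transport terms therefore cost only $\cE^{1/2}\cD$, as they would in a damped system. Thus we can dispense with the Klainerman-Sideris estimates, the heat kernel bounds, the null structure, the corrected energies and the two levels of energy used in \cite{CW}. Besides textbook tools, we quote only local well-posedness in $H^s$.

The method has well-known antecedents for wave equations. Keel-Smith-Sogge \cite{KSS} replaced decay in time by decay in $|x|$ together with a weighted space-time $L^2$ estimate. Multiplier proofs of such estimates go back to Morawetz \cite{Mo}, and ours follows Rodnianski's appendix to \cite{St} and Metcalfe-Sogge \cite{MS}. In a similar spirit, Zhang-Zhou \cite{ZZ} recently reproved global existence under the null condition without decay in time. The weighted Sobolev inequalities below are versions of those in \cite{KSS,KS,Si}. The commutator of scaling with viscosity is handled by induction, as in \cite{CLLM,CW,Ke}.

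Section 2 sets up the equations, reduces Theorem \ref{thm} to two propositions, and collects the weighted inequalities. Section 3 contains the Morawetz estimate. The two propositions are proved in Section 4.

\section{Preliminaries}

\subsection{Commuting with the vector fields}

Put
\[
u=d-e,\quad w=D_td,\quad W=(w,\nabla u),\quad \lambda=|\nabla u|^2-|w|^2,\quad Q=v\otimes v+\nabla u\otimes\nabla u.
\]
With $\mathbb{P}$ the Leray projection, \eqref{EL} becomes
\begin{equation}\label{sys}
\partial_tv-\Delta v=-\mathbb{P}\nabla\cdot Q,\qquad D_tu=w,\qquad D_tw=\Delta u+\lambda(e+u).
\end{equation}

Let $\Omega=x\wedge\nabla$ and $S=t\partial_t+x\cdot\nabla$. We write $Z^a$ for a product, in any order, of $|a|$ of the fields
\[
\partial_1,\ \partial_2,\ \partial_3,\ \Omega_1,\ \Omega_2,\ \Omega_3,\ S,
\]
acting componentwise. The commutator of any of them with $\partial_i$ is a constant combination of $\partial_1,\partial_2,\partial_3$. Let $Z^a_l$ denote $Z^a$ with each $S$ replaced by $S+l$. Then
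\[
\partial_tZ^a_l=Z^a_{l+1}\partial_t,\qquad \Delta Z^a=Z^a_2\Delta.
\]

Let $\Pi$ be the orthogonal projection onto $e^\perp$. For $|a|\le\kappa$ set $\phi_a=\Pi Z^au$ and $\psi_a=\Pi Z^a_1w$. Since $\Pi e=0$, \eqref{sys} gives
\begin{equation}\label{comm}
D_t\phi_a=\psi_a+g_a,\qquad D_t\psi_a=\Delta\phi_a+f_a,
\end{equation}
where
\begin{align*}
g_a&=\Pi\big(v\cdot\nabla Z^au-Z^a_1(v\cdot\nabla u)\big),\\
f_a&=\Pi\big(v\cdot\nabla Z^a_1w-Z^a_2(v\cdot\nabla w)\big)+\Pi Z^a_2(\lambda u).
\end{align*}
In both differences, the terms with all $|a|$ fields on $\nabla u$ or $\nabla w$ cancel. Hence $f_a$, $g_a$ and $\nabla g_a$ are constant linear combinations of components of
\begin{equation}\label{terms}
\begin{aligned}
&Z^bv\,Z^cW,\quad Z^b\nabla v\,Z^cW &&\text{with } |b|,|c|\le\kappa,\ \ |b|+|c|\le\kappa+1,\\
&Z^bu\,Z^cW\,Z^{c'}W &&\text{with } |b|+|c|+|c'|\le\kappa.
\end{aligned}
\end{equation}

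\subsection{Notation}\label{sec-not}

We write $r=|x|$, $\rho=1+r$, $\partial=(\partial_t,\nabla)$ and $\|\cdot\|=\|\cdot\|_{L^2(\R^3)}$. The constants in $\lesssim$ and $\sim$ depend only on $\kappa$. The space $\dot H^1$ consists of the $h\in L^6$ with $\nabla h\in L^2$. Hardy's inequality $\|h/r\|\le2\|\nabla h\|$ holds there.

The generalized energies are
\[
E^v_\kappa=\sum_{j+|a|\le\kappa}\|Z^a\partial_t^jv\|^2,\qquad
E^d_{\kappa+1}=\sum_{j+|a|\le\kappa}\|\partial Z^a\partial_t^jd\|^2.
\]
At $t=0$ the time derivatives are those determined by the equations, and $Z^a$ reduces to a product $\Lambda^a$ of the fields $\nabla$, $\Omega$, $x\cdot\nabla$. The norm of the data is
\[
\|(f,g,h)\|_{H^\kappa_\Lambda}=\sum_{|a|\le\kappa}\big(\|\Lambda^af\|+\|\nabla\Lambda^ag\|+\|\Lambda^ah\|\big).
\]
In \cite{CW} the fields are taken in a fixed order, and the rotations acting on $v$ are the operators $\widetilde\Omega_i$, which differ from $\Omega_i$ by constant matrices. These conventions give equivalent quantities.

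The norm of the data does not depend on $e$. Since $\nabla d_0\in L^2$, we may and do take for $e$ the unit vector with $d_0-e\in L^6$. Then $\Lambda^a(d_0-e)\in\dot H^1$ for $|a|\le\kappa$. Indeed, this holds up to an additive constant, and testing against $R^{-3}\chi(x/R)$, with $\chi\in C_c^\infty$ and $R\to\infty$, shows that the constant is zero.

We divide $\R^3$ into the shells $A_n=\{n-1\le r<n\}$, $n\ge1$, and set
\[
\|h\|_k^2=\sum_{|a|\le k}\|Z^ah\|^2,\qquad [h]_n^2=\sum_{|a|\le\kappa}\|Z^ah\|^2_{L^2(A_n)}.
\]
Because $\mathbb{P}$ commutes with $\nabla$, $S$ and $\widetilde\Omega_i$, we have $\|\mathbb{P}h\|_k\lesssim\|h\|_k$. The energy and the dissipation that we work with are
\[
\cE=\sum_n\big([v]_n^2+U_n^2\big),\qquad
\cD=\sum_n\big([\nabla v]_n^2+n^{-\frac43}U_n^2\big),\qquad
\text{where } U_n^2=[W]_n^2+n^{-2}[u]_n^2.
\]

\subsection{The continuity argument}

We use the following local result of Jiang-Luo \cite[Theorem 1.1(I) and Remark 1.1]{JL}. Let $s\ge3$ be an integer, and let the data satisfy \eqref{data} and $(v,W)(0)\in H^s$. Then there is a unique solution with $|d|=1$, $(v,W)\in L^\infty(0,T;H^s)$ and $\nabla v\in L^2(0,T;H^s)$, where $T>0$ depends only on $s$ and $\|(v,W)(0)\|_{H^s}$.

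Call the data, and the solution they generate, \emph{regular} if $v_0\in L^2$ and $\nabla\wedge v_0$, $d_0-e$, $d_1$ belong to $C_c^\infty$. The next lemma serves only to justify our computations.

\begin{lem}\label{lem-reg}
A regular solution can be continued as long as $\|(v,W)\|_{H^3}$ stays bounded. On compact intervals of existence, $u$ is smooth and compactly supported, and $Z^av\in C^\infty_tH^s$ for all $a$ and $s$.
\end{lem}

\begin{proof}
The unknown $W$ solves the symmetric hyperbolic system
\begin{equation}\label{symm}
D_tw-\nabla\cdot\nabla u=\lambda d,\qquad D_t\partial_iu-\partial_iw=-\partial_iv\cdot\nabla u.
\end{equation}
The usual $H^s$ estimate, with Moser's product and commutator inequalities, gives
\[
\frac{\rmd}{\rmd t}\|(v,W)\|^2_{H^s}+\|\nabla v\|_{H^s}^2\le C\big(s,\|(v,W)\|_{W^{1,\infty}}\big)\|(v,W)\|^2_{H^s}.
\]
This proves continuation and smoothness. We may view \eqref{symm} as a homogeneous linear system for $W$ with bounded coefficients. By finite speed of propagation, $W$ has compact support, and hence so does $u$.

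The vorticity $\zeta=\nabla\wedge v$ solves a linear heat equation whose coefficients have bounded derivatives of all orders, with smooth, compactly supported data and source. So $\zeta$ is a smooth function of $t$ with values in the Schwartz class. Since $\hat v=i|\xi|^{-2}\xi\wedge\hat\zeta$, each $\widehat{Z^av}$ is a finite sum of Schwartz functions multiplied by smooth homogeneous functions of degree $-1$. As $|\xi|^{-1}\in L^2_{\rm loc}(\R^3)$, the last claim follows.
\end{proof}

The main estimate of the paper is the following.

\begin{prop}\label{prop-main}
There is $\epsilon_1>0$, depending only on $\kappa$, such that a regular solution with $\cE\le\epsilon_1$ on $[0,t]$ satisfies
\begin{equation}\label{apriori}
\cE(t)+\int_0^t\cD\,\rmd\tau\lesssim\cE(0)+\int_0^t\cE^{\frac12}\cD\,\rmd\tau.
\end{equation}
\end{prop}

Time derivatives play no part in the existence proof. They are recovered afterwards from the equations.

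\begin{prop}\label{prop-time}
A global solution with
\begin{equation}\label{bound}
\sup_{t\ge0}\cE(t)+\int_0^\infty\cD\,\rmd\tau\lesssim\epsilon\le1
\end{equation}
satisfies all the bounds stated in Theorem \ref{thm}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
Uniqueness is part of the local result. By Proposition \ref{prop-time}, it is enough to find a global solution satisfying \eqref{bound}.

Suppose first that the data are regular. Hardy's inequality, and Lemma \ref{lem-prod} below applied to $w(0)=d_1+v_0\cdot\nabla d_0$, give $\cE(0)\lesssim\epsilon$. Decrease $\epsilon_1$ so that the last term of \eqref{apriori} can be absorbed by the left side. As long as $\cE\le\epsilon_1$, we then have
\[
\cE(t)+\int_0^t\cD\,\rmd\tau\le C\epsilon\le\tfrac12\epsilon_1,
\]
provided $\epsilon_0$ is small. By Lemma \ref{lem-reg}, $\cE$ is continuous and the solution persists while $\cE$ is bounded. Hence the solution is global and satisfies \eqref{bound}.

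For general data, let $J_\nu h=\chi(x/\nu)\,\big(\nu^3\eta(\nu\,\cdot)*h\big)$, where $\nu\geq1$ and $\chi,\eta\in C_c^\infty$ are a standard cut-off and mollifier. Operators of this form are bounded on $L^2$ and on $\dot H^1$ uniformly in $\nu$. Their commutators with $\nabla$, $\Omega$ and $x\cdot\nabla$ are sums, with bounded coefficients, of operators of the same form with other $\chi$ and $\eta$. Thus $J_\nu$ is uniformly bounded for the norm of $H^\kappa_\Lambda$. Since $u_0=d_0-e$ has $\|u_0\|_{L^\infty}\lesssim\epsilon^{1/2}$, we can define regular data by
\[
v_0^\nu=\mathbb{P}J_\nu v_0,\qquad d_0^\nu=\frac{e+J_\nu u_0}{|e+J_\nu u_0|},\qquad
d_1^\nu=J_\nu d_1-(J_\nu d_1\cdot d_0^\nu)\,d_0^\nu.
\]
They satisfy the constraints and converge to $(v_0,d_0,d_1)$ in $L^2_{\rm loc}$. By the chain rule, Lemma \ref{lem-prod} and \eqref{tr2}, multiplication by a smooth function of $J_\nu u_0$ is uniformly bounded for $\|\cdot\|_\kappa$. So the squared norms of these data are $\lesssim\epsilon$, and their solutions satisfy \eqref{bound} uniformly in $\nu$.

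In particular $(v^\nu,W^\nu)$ is bounded in $L^\infty_tH^\kappa$, and its time derivative is bounded in $L^\infty_tH^{\kappa-2}$. Along a subsequence, $(v^\nu,u^\nu,W^\nu)$ converges locally uniformly to a solution with the given data, which is classical because $\kappa\ge4$. The bound \eqref{bound} passes to the limit by weak lower semicontinuity. It holds for every $t$, since the commuted equations show that $Z^a(v,u,W)$ is weakly continuous in time.
\end{proof}

\subsection{Weighted estimates on shells}

\begin{lem}\label{lem-shell}
For all $n\ge1$,
\begin{align}
\|h\|_{L^\infty(A_n)}&\lesssim n^{-1}\sum_{|a|\le2}\|Z^ah\|_{L^2(A_n)},\label{sob}\\
\|h\|^2_{L^2(A_n)}&\le2\|h\|\,\|\nabla h\|\qquad\text{for } h\in H^1,\label{tr1}\\
\|h\|^2_{L^2(A_n)}&\le n\|\nabla h\|^2\qquad\qquad\text{for } h\in\dot H^1.\label{tr2}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{sob} is the embedding $H^2\subset L^\infty$. For $n=1$ apply it on the unit ball. For $n\ge2$ apply it on $(n-1,n)\times\mathbb{S}^2$, where the derivatives are $\partial_r$ and $\Omega$, and $\rmd r\,\rmd\omega\sim n^{-2}\rmd x$.

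For the other two we may assume $h\in C_c^\infty$. Integration along a ray gives
\[
r^2|h(r\omega)|^2\le2\int_r^\infty|h||\nabla h|(s\omega)\,s^2\,\rmd s,\qquad
r^2|h(r\omega)|^2\le r\int_r^\infty|\nabla h(s\omega)|^2s^2\,\rmd s,
\]
the second by the Cauchy-Schwarz inequality. Now integrate over $\omega\in\mathbb{S}^2$ and $n-1<r<n$.
\end{proof}

Applying \eqref{tr1} to $Z^av$ and \eqref{tr2} to $Z^au$, and recalling the definition of $\cD$, we obtain
\begin{equation}\label{shell}
[v]_n\lesssim(\cE\cD)^{\frac14},\qquad [\nabla v]_n\le\cD^{\frac12},\qquad [u]_n\lesssim n^{\frac12}\cE^{\frac12}.
\end{equation}
Every nonlinear term will be estimated by the following lemma.

\begin{lem}\label{lem-prod}
Let $l\le\kappa+1$, $|b_1|,\dots,|b_l|\le\kappa$ and $|b_1|+\dots+|b_l|\le\kappa+1$. Then
\[
\|Z^{b_1}h_1\cdots Z^{b_l}h_l\|_{L^2(A_n)}\lesssim n^{1-l}[h_1]_n\cdots[h_l]_n.
\]
In particular, $[h_1h_2]_n\lesssim n^{-1}[h_1]_n[h_2]_n$.
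\end{lem}

\begin{proof}
Keep a factor of highest order in $L^2(A_n)$. The others have order at most $\lfloor(\kappa+1)/2\rfloor\le\kappa-2$, so \eqref{sob} applies to them.
\end{proof}

\section{Estimate of the weighted space-time $L^2$ norm}

This section proves the one linear estimate that we need for the orientation field.

\begin{lem}\label{lem-mor}
Let $v$ be smooth and divergence free. Let $\phi,\psi$ be smooth and compactly supported in $x$, with
\[
D_t\phi=\psi+g,\qquad D_t\psi=\Delta\phi+f.
\]
Put
\[
\Phi=\big(|\psi|^2+|\nabla\phi|^2+\rho^{-2}|\phi|^2\big)^{\frac12},\qquad
F=(|v|+|\nabla v|)\Phi+|f|+|g|+|\nabla g|.
\]
Then
\begin{equation}\label{mor}
\|\Phi(t)\|^2+\int_0^t\!\!\int\rho^{-\frac43}\Phi^2\,\rmd x\,\rmd\tau\lesssim\|\Phi(0)\|^2+\int_0^t\!\!\int F\Phi\,\rmd x\,\rmd\tau.
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat scalar functions. Since $\nabla\cdot v=0$,
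\[
\frac12\frac{\rmd}{\rmd t}\int(\psi^2+|\nabla\phi|^2)\,\rmd x
=\int\big(\psi f+\nabla\phi\cdot\nabla g-\partial_iv_j\,\partial_i\phi\,\partial_j\phi\big)\,\rmd x
\lesssim\int F\Phi\,\rmd x.
\]
With Hardy's inequality, this bounds the first term of \eqref{mor}.

For the second term, let
\[
m(r)=1-\rho^{-\frac13},\qquad q=\frac mr,\qquad X=qx,\qquad M=X\cdot\nabla+q.
\]
Then $|X|\le1$ and $q+|\nabla q|+|\nabla X|\lesssim\rho^{-1}$. Therefore $|M\phi|\lesssim\Phi$, and
\[
[D_t,M]\phi=(v\cdot\nabla X-X\cdot\nabla v)\cdot\nabla\phi+(v\cdot\nabla q)\phi
\]
is $O\big((|v|+|\nabla v|)\Phi\big)$. Using $\nabla\cdot v=0$ again, we get
\begin{align}
\frac{\rmd}{\rmd t}\int\psi M\phi\,\rmd x
&=\int\big((\Delta\phi+f)M\phi+\psi M(\psi+g)+\psi[D_t,M]\phi\big)\,\rmd x\nonumber\\
&\le\int(\psi M\psi+\Delta\phi\,M\phi)\,\rmd x+C\int F\Phi\,\rmd x.\label{virial}
\end{align}
We have
\[
\partial_iX_j=q\delta_{ij}+(m'-q)\frac{x_ix_j}{r^2},\qquad \nabla\cdot X=m'+2q,\qquad \Delta q=\frac{m''}r,
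\]
with no mass at the origin because $q$ is Lipschitz. Integration by parts now gives
\begin{align*}
\int\psi M\psi\,\rmd x&=-\int\frac{m'}2\psi^2\,\rmd x,\\
\int\Delta\phi\,M\phi\,\rmd x&=-\int\Big(\frac{m'}2|\nabla\phi|^2+(q-m')\big(|\nabla\phi|^2-|\partial_r\phi|^2\big)-\frac{m''}{2r}\phi^2\Big)\rmd x.
\end{align*}
Here $m'=\frac13\rho^{-4/3}$ and $-m''/r\ge\frac49\rho^{-10/3}$. Also $q\ge m'$, because $m$ is concave and $m(0)=0$. So the sum of these two integrals is at most $-\frac16\int\rho^{-4/3}\Phi^2\,\rmd x$. Integrate \eqref{virial} in time. The boundary terms are $O(\|\Phi(0)\|^2+\|\Phi(t)\|^2)$, which we have already bounded.
\end{proof}

\section{The energy estimates}

Sections \ref{sec-v} and \ref{sec-d} prove Proposition \ref{prop-main}, and Section \ref{sec-t} proves Proposition \ref{prop-time}.

\subsection{Energy estimate for the velocity}\label{sec-v}

\begin{lem}\label{lem-heat}
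Let $0\le k\le\kappa$ and $\partial_tV-\Delta V=-\mathbb{P}\nabla\cdot H$, where $\|V\|_k$ and $\|H\|_k$ belong to $L^2(t_0,t)$. Then
\[
\|V(t)\|_k^2+\int_{t_0}^t\|\nabla V\|_k^2\,\rmd\tau\lesssim\|V(t_0)\|_k^2+\int_{t_0}^t\|H\|_k^2\,\rmd\tau.
\]
\end{lem}

\begin{proof}
Moving $\mathbb{P}$ inside the divergence, we write the equation as $(\partial_t-\Delta)V=\nabla\cdot G$ with $\|G\|_k\lesssim\|H\|_k$. Translations and rotations commute with $\partial_t-\Delta$, while
\[
(\partial_t-\Delta)SV=\nabla\cdot(SG-\nabla V).
\]
Hence, for $|a|\le k$,
\[
(\partial_t-\Delta)Z^aV=\nabla\cdot G_a,\qquad \|G_a\|\lesssim\|H\|_k+\|\nabla V\|_{|a|-1},
\]
where the last term is absent if $|a|=0$. The energy inequality for the heat equation, justified by mollifying in $x$, gives
\[
\|Z^aV(t)\|^2+\int_{t_0}^t\|\nabla Z^aV\|^2\,\rmd\tau\le\|Z^aV(t_0)\|^2+\int_{t_0}^t\|G_a\|^2\,\rmd\tau.
\]
The lemma follows by induction on $|a|$.
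\end{proof}

By Lemma \ref{lem-prod}, \eqref{shell} and $U_n^2\le\cE$,
\begin{equation}\label{stress}
\|Q\|_\kappa^2=\sum_n[Q]_n^2\lesssim\sum_nn^{-2}\big([v]_n^4+U_n^4\big)\lesssim\cE\cD.
\end{equation}
Lemma \ref{lem-heat} therefore yields
\begin{equation}\label{est-v}
\|v(t)\|_\kappa^2+\int_0^t\|\nabla v\|^2_\kappa\,\rmd\tau\lesssim\cE(0)+\int_0^t\cE\cD\,\rmd\tau.
\end{equation}

\subsection{Energy estimate for the orientation field}\label{sec-d}

We apply Lemma \ref{lem-mor} to \eqref{comm} for $|a|\le\kappa$, and write $\Phi_a$ and $F_a$ for the corresponding quantities.

\medskip\noindent\textbf{The left side of \eqref{mor}.}
The operators $Z^a_1$ and $\nabla Z^a$ differ from $Z^a$ and $Z^a\nabla$ by constant combinations of operators of the same kind and lower order. Hence
\[
\sum_{|a|\le\kappa}\|\Phi_a\|^2_{L^2(A_n)}\sim[\Pi W]_n^2+n^{-2}[\Pi u]_n^2.
\]
The constraint $|e+u|=1$ gives $e\cdot u=-\frac12|u|^2$ and $e\cdot W=-u\cdot W$. By Lemma \ref{lem-prod},
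\[
[e\cdot W]_n+n^{-1}[e\cdot u]_n\lesssim U_n^2\le\epsilon_1^{\frac12}U_n.
\]
If $\epsilon_1$ is small, it follows that
\begin{equation}\label{equiv}
\sum_{|a|\le\kappa}\|\Phi_a\|^2_{L^2(A_n)}\sim U_n^2\qquad\text{for all }n.
\end{equation}

\medskip\noindent\textbf{The right side of \eqref{mor}.}
By \eqref{terms}, \eqref{sob} and Lemma \ref{lem-prod},
\[
\|F_a\|_{L^2(A_n)}\lesssim n^{-1}\big([v]_n+[\nabla v]_n\big)U_n+n^{-2}[u]_nU_n^2.
\]
We multiply by $\|\Phi_a\|_{L^2(A_n)}\lesssim U_n$, sum over $n$, and use \eqref{shell} and $U_n\le\cE^{1/2}$. This gives
\[
\int F_a\Phi_a\,\rmd x\lesssim\big((\cE\cD)^{\frac14}+\cD^{\frac12}\big)\sum_nn^{-1}U_n^2+\cE\sum_nn^{-\frac32}U_n^2.
\]
The last sum is at most $\cD$. By H\"older's inequality,
\[
\sum_nn^{-1}U_n^2\le\cE^{\frac14}\cD^{\frac34},\qquad
\sum_nn^{-1}U_n^2\le\sum_nn^{-\frac23}U_n^2\le\cE^{\frac12}\cD^{\frac12}.
\]
Pairing the first bound with $(\cE\cD)^{1/4}$ and the second with $\cD^{1/2}$, we find
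\[
\int F_a\Phi_a\,\rmd x\lesssim\cE^{\frac12}\cD.
\]

\medskip\noindent\textbf{Completing the estimate.}
Sum \eqref{mor} over $|a|\le\kappa$. Since $\rho\sim n$ on $A_n$, \eqref{equiv} gives
\[
\sum_nU_n^2(t)+\int_0^t\sum_nn^{-\frac43}U_n^2\,\rmd\tau\lesssim\cE(0)+\int_0^t\cE^{\frac12}\cD\,\rmd\tau.
\]
Adding \eqref{est-v} proves Proposition \ref{prop-main}.\qed

\subsection{Estimate of the time derivatives}\label{sec-t}

For $0\le j\le\kappa$, let
\[
[h]_{n,j}^2=\sum_{i\le j}\ \sum_{|a|\le\kappa-i}\|Z^a\partial_t^ih\|^2_{L^2(A_n)},
\]
and define $U_{n,j}$, $\cE_j$, $\cD_j$ by using this norm in place of $[h]_n$. Lemma \ref{lem-shell} introduces no factor $\partial_t$. So the proof of Lemma \ref{lem-prod} still applies when $\partial_t$ is counted among the fields, and a factor carrying at most $j$ time derivatives is then measured by $[\,\cdot\,]_{n,j}$. As in \eqref{shell} and \eqref{stress}, we get
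\begin{equation}\label{stress-j}
[v]_{n,j}^4\lesssim\cE_j\cD_j,\qquad \sum_n[Q]^2_{n,j}\lesssim\cE_j\cD_j.
\end{equation}

We show by induction on $j$ that there is a time $t_j\in[0,j/\kappa]$, equal to $0$ if $E^v_\kappa(0)\le\epsilon$, such that
\begin{equation}\label{ind}
\sup_{t\ge t_j}\cE_j(t)+\int_{t_j}^\infty\cD_j\,\rmd\tau\lesssim\epsilon.
\end{equation}
Derivatives are understood as distributions, and the equations show at each step that they are weakly continuous in time. The case $j=0$ is \eqref{bound}. Assume \eqref{ind} for some $j<\kappa$, and let $t\ge t_j$.

For the orientation field, write \eqref{sys} as
\[
\partial_tu=w-v\cdot\nabla u,\qquad \partial_t\nabla u=\nabla(w-v\cdot\nabla u),\qquad
\partial_tw=\partial_i(\partial_iu-v_iw)+\lambda(e+u).
\]
These equations trade one time derivative for at most one space derivative. Apply $Z^a\partial_t^j$ with $|a|\le\kappa-j-1$. The product estimate and $\cE_j\lesssim1$ give
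\begin{equation}\label{U-step}
U_{n,j+1}\lesssim U_{n,j}.
\end{equation}

For the velocity, put $N=\|\partial_t^{j+1}v\|^2_{\kappa-j-1}$. By the first equation of \eqref{sys} and \eqref{stress-j},
\[
N\lesssim\|\nabla\partial_t^jv\|^2_{\kappa-j}+\|\partial_t^jQ\|^2_{\kappa-j}\lesssim\cD_j.
\]
Thus $\int_{t_j}^\infty N\,\rmd\tau\lesssim\epsilon$, and we can choose $t_{j+1}\in[t_j,t_j+1/\kappa]$ with $N(t_{j+1})\lesssim\epsilon$. If $E^v_\kappa(0)\le\epsilon$, we choose $t_{j+1}=0$.

In each term of $\partial_t^{j+1}(v\otimes v)$, one factor carries at most $j$ time derivatives. Also $[v]^2_{n,j+1}\le[v]^2_{n,j}+N$. Hence, by \eqref{stress-j} and \eqref{U-step},
\[
\|\partial_t^{j+1}Q\|^2_{\kappa-j-1}\lesssim\sum_nn^{-2}\big([v]_{n,j}^2[v]_{n,j+1}^2+U_{n,j+1}^4\big)
\lesssim\cE_j(\cD_j+N)\lesssim\cD_j.
\]
Lemma \ref{lem-heat}, applied to $V=\partial_t^{j+1}v$ from the time $t_{j+1}$, now gives
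\[
\sup_{t\ge t_{j+1}}N(t)+\int_{t_{j+1}}^\infty\|\nabla\partial_t^{j+1}v\|^2_{\kappa-j-1}\,\rmd\tau\lesssim\epsilon.
\]
Together with \eqref{U-step}, this proves \eqref{ind} for $j+1$.

Finally, $\partial d=(w-v\cdot\nabla u,\nabla u)$, so $[\partial d]_{n,j}\lesssim U_{n,j}$ for $t\ge t_j$. The case $j=\kappa$ of \eqref{ind} therefore gives \eqref{main} for $t\ge t_\kappa$, and the case $j=0$ gives the last assertion of Theorem \ref{thm}. This proves Proposition \ref{prop-time}.\qed

\begin{thebibliography}{99}

\bibitem{CLLM} Y. Cai, Z. Lei, F. Lin and N. Masmoudi, Vanishing viscosity limit for incompressible viscoelasticity in two dimensions, \emph{Comm. Pure Appl. Math.} 72 (2019).

\bibitem{CW} Y. Cai and W. Wang, Global well-posedness for the three dimensional simplified inertial Ericksen-Leslie systems near equilibrium, arXiv:1801.01732.

\bibitem{Er} J. L. Ericksen, Conservation laws for liquid crystals, \emph{Trans. Soc. Rheology} 5 (1961).

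\bibitem{HJLZ1} J. Huang, N. Jiang, Y.-L. Luo and L. Zhao, Small data global regularity for 3-D Ericksen-Leslie's hyperbolic liquid crystal model without kinematic transport, arXiv:1812.08341.

\bibitem{HJLZ2} J. Huang, N. Jiang, Y.-L. Luo and L. Zhao, Small data global regularity for simplified 3-D Ericksen-Leslie's compressible hyperbolic liquid crystal model, arXiv:1905.04884.

\bibitem{HJZ} J. Huang, N. Jiang and L. Zhao, Almost global well-posedness of 2-D Ericksen-Leslie's hyperbolic liquid crystal model for small data, arXiv:2301.06235.

\bibitem{JL} N. Jiang and Y.-L. Luo, On well-posedness of Ericksen-Leslie's hyperbolic incompressible liquid crystal model, \emph{SIAM J. Math. Anal.} 51 (2019); arXiv:1709.06370.

\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations, \emph{J. Anal. Math.} 87 (2002).

\bibitem{Ke} P. Kessenich, Global existence with small initial data for three-dimensional incompressible isotropic viscoelastic materials, preprint (2009).

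\bibitem{KS} S. Klainerman and T. C. Sideris, On almost global existence for nonrelativistic wave equations in 3D, \emph{Comm. Pure Appl. Math.} 49 (1996).

\bibitem{Le} F. M. Leslie, Some constitutive equations for liquid crystals, \emph{Arch. Rational Mech. Anal.} 28 (1968).

\bibitem{LLW} F. Lin, J. Lin and C. Wang, Liquid crystal flows in two dimensions, \emph{Arch. Ration. Mech. Anal.} 197 (2010).

\bibitem{LL} F. Lin and C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, \emph{Comm. Pure Appl. Math.} 48 (1995).

\bibitem{MS} J. Metcalfe and C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods, \emph{SIAM J. Math. Anal.} 38 (2006).

\bibitem{Mo} C. S. Morawetz, Time decay for the nonlinear Klein-Gordon equation, \emph{Proc. Roy. Soc. London Ser. A} 306 (1968).

\bibitem{Si} T. C. Sideris, Nonresonance and global existence of prestressed nonlinear elastic waves, \emph{Ann. of Math.} 151 (2000).

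\bibitem{St} J. Sterbenz, Angular regularity and Strichartz estimates for the wave equation, with an appendix by I. Rodnianski, \emph{Int. Math. Res. Not.} (2005), no. 4.

\bibitem{WZZ} W. Wang, P. Zhang and Z. Zhang, Well-posedness of the Ericksen-Leslie system, \emph{Arch. Ration. Mech. Anal.} 210 (2013).

\bibitem{ZZ} Z. Zhang and Y. Zhou, Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition, arXiv:2608.29500.

\end{thebibliography}

\end{document}
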